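\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LW}{\mathsf{L}_W}
\newcommand{\phip}{\Phi_{\geq -1}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\title{A Leibniz rule for noncrossing partitions\\
and the $F$-triangle of generalized associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short uniform proof is given of the identity, conjectured by
F.~Chapoton and first proved by C.~Athanasiadis, between the
$F$-triangle of a cluster fan and the $M$-triangle of the lattice of
noncrossing partitions. Both sides are shown to obey the same
recurrence, by means of a Leibniz rule that comes from comparing the
signs of three roots. The recurrence also gives the closed formulas of
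types $A$ and $B$ without hypergeometric summation.

\medskip\noindent
Keywords and Phrases: cluster fan, noncrossing partition,
$F$-triangle, M\"obius function, derivation
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

A finite root system has a simplicial fan of clusters, due to S.~Fomin
and A.~Zelevinsky \cite{FZ}, and a lattice of noncrossing partitions
\cite{Bessis,BW1}. The central statement of F.~Chapoton's article
\cite{Chapoton}, left there as a conjecture, is that a change of
variables turns the $F$-triangle, which counts cones of the fan, into
the $M$-triangle, which records the M\"obius function of the lattice.

This was proved by C.~Athanasiadis \cite{Ath}. His argument rests on
three substantial theorems: the description of clusters by ordered
factorizations of a Coxeter element \cite{BW2}, the computation of the
M\"obius function from a shelling \cite{ABW}, and the equality of the
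$h$-vector of the fan with the rank numbers of the lattice, proved
uniformly in \cite{ABMW}. An extension to generalized cluster complexes
was proved uniformly by E.~Tzanaki \cite{Tzanaki} and type by type in
\cite{Kr1,Kr2,KM}. P.~Biane and M.~Josuat-Verg\`es \cite{BJV} later
approached the triangles through two orders on noncrossing partitions,
whose intervals they count by cones of the fan.

The proof given here needs none of these three theorems. It uses no
bijection between the two sides, no topology and no classification, nor
even the lattice property or the completeness of the fan. Its inputs
are the two rules that characterize the fan, Carter's lemma on
reflection length, and textbook facts on root systems. The transformed
$M$-triangle is a convolution product of three factors, and a Leibniz
rule shows that this product obeys the recurrence of the $F$-triangle.

This rule (Lemma \ref{leibniz}) and its use appear to be new. The
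closest earlier work is \cite{BJV}, which contains the two facts on
roots behind the rule; both are proved again below. Differentiating and
inducting on the rank is the method of \cite{Chapoton} in types $A$ and
$B$, and of M.~Thiel \cite{Thiel} for nonnesting partitions.

The symmetry of the $F$-triangle found in \cite{Chapoton} comes out as
a corollary. The last two sections recover the formulas of
\cite{Chapoton} for types $A$ and $B$, without assuming the
$f$-vectors.

\section{The fans of clusters and their links}

Let $\Phi$ be a finite crystallographic root system, possibly
reducible, spanning a Euclidean space $V$ of dimension $n$. Let $W$ be
its Weyl group and $\{\alpha_i\}_{i\in I}$ its simple roots. The
reflection in a root $\beta$ is written $t_\beta$, and
$s_i=t_{\alpha_i}$. The subsystem obtained by removing $i$ from the
Dynkin diagram is written $\Phi_{(i)}$.

Split $I$ into two sets $I_+$ and $I_-$, neither containing two
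adjacent nodes. Put $c_\pm=\prod_{i\in I_\pm}s_i$ and $c=c_+c_-$.
Erasing $s_i$ from this product gives a Coxeter element $c_{(i)}$ for
$\Phi_{(i)}$.

\begin{lemma}
  \label{signs}
  Every orbit of $c$ in $\Phi$ contains roots of both signs.
\end{lemma}
\begin{proof}
  The sum of an orbit is fixed by $c$, and a Coxeter element fixes only
  the zero vector \cite[\S 3.16]{Humphreys}.
\end{proof}

Let $\phip$ consist of the positive roots and the roots $-\alpha_i$.
For $\varepsilon=\pm$, an involution of $\phip$ is defined by
\[
  \tau_\varepsilon(\alpha)=
  \begin{cases}
    \alpha & \text{if $\alpha=-\alpha_i$ with $i\notin I_\varepsilon$},\\
    c_\varepsilon\alpha & \text{otherwise}.
  \end{cases}
\]
Compatibility \cite{FZ} is the symmetric relation on $\phip$, invariant
under $\tau_+$ and $\tau_-$, for which $-\alpha_i$ is compatible with
$\beta$ exactly when the coefficient of $\alpha_i$ in $\beta$ is not
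positive. A \emph{cone} of $\Delta(\Phi)$ is a set of pairwise
compatible elements. For a reducible system, $\Delta(\Phi)$ is the
product of the fans of the components. The \emph{link} of $\alpha$ is
the simplicial complex of the sets $\sigma\setminus\{\alpha\}$, where
$\sigma$ is a cone containing $\alpha$.

We use only the following two rules, from \cite[Proposition 3.5]{FZ}.
They amount to a recursive definition of $\Delta(\Phi)$.

\begin{prop}
  \label{rules}
  The maps $\tau_+$ and $\tau_-$ send cones to cones. The link of
  $-\alpha_i$ is $\Delta(\Phi_{(i)})$.
\end{prop}

The next lemma is the rotation argument of \cite[Proposition 3.7]{FZ},
with the Coxeter element carried along as in \cite[\S 2.4]{Ath}.

\begin{lemma}
  \label{links}
  For every $\alpha\in\phip$ there is $i\in I$ such that the link of
  $\alpha$ is isomorphic to $\Delta(\Phi_{(i)})$ and $t_\alpha c$ is
  conjugate to $c_{(i)}$.
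\end{lemma}
\begin{proof}
  This holds for $\alpha=-\alpha_i$, since $c_{(i)}$ is $s_ic$ or
  $cs_i$.

  It passes from $\alpha$ to $\tau_\varepsilon\alpha$ with the same
  $i$. Indeed the two links are isomorphic. If
  $\tau_\varepsilon\alpha=c_\varepsilon\alpha$, then
  $t_{\tau_\varepsilon\alpha}c=c_\varepsilon(t_\alpha
  c^{-1})c_\varepsilon$ is conjugate to $(t_\alpha c)^{-1}$. And
  $c_{(i)}$, being a product of two elements of square $1$, is conjugate
  to its inverse.

  Finally, every orbit of $\langle\tau_+,\tau_-\rangle$ contains some
  $-\alpha_i$. Otherwise it would consist of positive roots, on which
  $\tau_+\tau_-$ would act as $c$, against Lemma \ref{signs}.
\end{proof}

One such index $i(\beta)$ is now chosen for each positive root $\beta$.

\section{The $F$-triangle and its recurrence}

The $F$-triangle of $\Phi$ is the polynomial
\[
  F_\Phi(x,y)=\sum_{k,\ell}f_{k,\ell}\,x^ky^\ell,
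\]
where $f_{k,\ell}$ counts the cones with $k$ positive and $\ell$
negative roots. It equals $1$ in rank $0$ and is multiplicative over
irreducible components. The recurrence below is a variant of
\cite[Propositions 3 and 4]{Chapoton} in which the Coxeter number does
not appear.

\begin{prop}
  \label{recurrence}
  The polynomial $F_\Phi$ is the only polynomial $F$ such that
  $F(0,0)=1$ and
  \begin{align}
    \partial_yF&=\sum_{i\in I}F_{\Phi_{(i)}},\label{Ry}\\
    \partial_xF&=\sum_{\beta>0}F_{\Phi_{(i(\beta))}}
    \quad\text{on the line $x=y$}.\label{Rx}
  \end{align}
\end{prop}
\begin{proof}
  The constant term of $F_\Phi$ counts the empty cone. Its derivative
  in $y$ counts cones with a marked negative root, which gives
  (\ref{Ry}) by Proposition \ref{rules}. Its derivative in $x$ counts
  cones with a marked positive root $\beta$. For $x=y$ the faces of the
  link of $\beta$ are weighted by their size alone, so Lemma
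  \ref{links} gives (\ref{Rx}).

  The difference of two solutions is independent of $y$ by (\ref{Ry}),
  hence constant by (\ref{Rx}), hence zero.
\end{proof}

\section{The lattice of noncrossing partitions}

For $w\in W$, let $\rk(w)$ be the least number of reflections with
product $w$. It is invariant under conjugation. A factorization
$w=w_1\cdots w_m$ is called \emph{reduced} if
$\rk(w)=\sum_j\rk(w_j)$. Write $a\leq w$ if there is a reduced
factorization $w=ab$, or equivalently a reduced factorization $w=b'a$.
The lattice of noncrossing partitions $\LW$ is the interval $[1,c]$,
graded by $\rk$. Other Coxeter elements are conjugate to $c$ and give
isomorphic posets.

Let $V_w=(w-1)V$, the orthogonal complement of the fixed space of $w$.
Carter's lemma \cite[Lemmas 2 and 3]{Carter} says that
$\rk(w)=\dim V_w$, and that a product of reflections is reduced exactly
when their roots are linearly independent. It follows that
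\begin{equation}
  \label{carter}
  V_{ab}=V_a\oplus V_b\ \text{ if $ab$ is reduced},
  \qquad\qquad
  t_\beta\leq w\iff\beta\in V_w.
\end{equation}
The first assertion comes from $V_{ab}\subseteq V_a+V_b$, and gives one
half of the second. Conversely, if $\beta=wv-v$, then $t_\beta$
exchanges $v$ and $wv$. So $t_\beta w$ fixes $v$ as well as the fixed
space of $w$, and $\rk(t_\beta w)<\rk(w)$.

In particular, a reduced factorization of $c_{(i)}$ into reflections
involves only roots of $\Phi_{(i)}$. The interval $[1,c_{(i)}]$ is
therefore the lattice of noncrossing partitions of $\Phi_{(i)}$.

With $\mu$ the M\"obius function of $\LW$, the $M$-triangle is
\[
  M(x,y)=\sum_{a\leq b\leq c}\mu(a,b)\,x^{\rk(b)}y^{\rk(a)}.
\]
The main statement is \cite[Conjecture 1]{Chapoton}.

\begin{theorem}
  \label{main}
  For every root system $\Phi$ of rank $n$,
  \begin{equation}
    \label{FM}
    (1-y)^nF_\Phi\Big(\frac{x+y}{1-y},\frac{y}{1-y}\Big)=M(-x,-y/x).
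  \end{equation}
\end{theorem}

The proof takes four steps.

\subsection{First step: a product of three factors}

Functions $p,q:\LW\to\ZZ[x,y]$ are multiplied by the usual convolution
\[
  (pq)(w)=\sum_{w=ab\text{ reduced}}p(a)\,q(b).
\]
This product is associative, and its unit is the indicator function of
$1$. The restriction to $\LW$ of a class function of $W$ is central, as
one sees by rewriting $ab$ as $b\,(b^{-1}ab)$. This applies to the
indicator function $E$ of the reflections, and to the functions
\[
  Z_r(w)=r^{\rk(w)}\qquad(r\in\ZZ[x,y]).
\]
Note that $Z_0$ is the unit. By the definition of $\mu$, the inverse of
$Z_r$ is given by $Z_r^{-1}(w)=\mu(1,w)\,r^{\rk(w)}$. Put
\begin{equation}
  \label{defG}
  G=Z_y\,Z_{y-x}^{-1}\,Z_{y+1}.
\end{equation}
Left multiplication by $a^{-1}$ maps $[a,b]$ isomorphically onto
$[1,a^{-1}b]$, so
\begin{equation}
  \label{expandG}
  G(w)=\sum_{a\leq b\leq w}\mu(a,b)\,y^{\rk(a)}
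  (y-x)^{\rk(b)-\rk(a)}(y+1)^{\rk(w)-\rk(b)}.
\end{equation}
Thus $G(w)$ depends only on the poset $[1,w]$.

The substitution in (\ref{FM}) sends $y$, $y-x$, $y+1$ to
$\frac{y}{1-y}$, $\frac{-x}{1-y}$, $\frac{1}{1-y}$. After
multiplication by $(1-y)^n$, it turns $G(c)$ into
\[
  \sum_{a\leq b\leq c}\mu(a,b)\,y^{\rk(a)}(-x)^{\rk(b)-\rk(a)}=M(-x,-y/x).
\]
So the theorem says that $F_\Phi=G(c)$.

\subsection{Second step: erasing a simple reflection}

For $w\in\LW$, the set $\Phi_w=\Phi\cap V_w$ is a root system spanning
$V_w$. Its positive roots are taken to be those which are positive in
$\Phi$.

The next lemma is \cite[Proposition 3.1]{BJV}, where it is deduced from
\cite{Reading} or from \cite{BW2}. Here is a direct proof, in the style
of the inductions of \cite{Reading}.

\begin{lemma}
  \label{standard}
  For $w\in\LW$, the simple roots $\beta_1,\dots,\beta_k$ of $\Phi_w$
  can be numbered so that $w=t_{\beta_1}\cdots t_{\beta_k}$.
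\end{lemma}
\begin{proof}
  We induct on $k=\rk(w)$, allowing any positive system of $\Phi$ for
  which $c$ is a product $s_1\cdots s_n$ of all the simple reflections.
  The case $k=0$ is trivial, so let $k>0$.

  Replacing the positive system by its image under $s_1$ changes the
  signs of $\pm\alpha_1$ only, and
  $c=(s_1s_2s_1)\cdots(s_1s_ns_1)\,s_1$ is again a product of all the
  simple reflections. Doing this $n$ times replaces the positive system
  by its image under $c$. By Lemma \ref{signs}, every root changes sign
  if we go on long enough. Stop just before this first happens to a
  root of $\Phi_w$. The positive roots of $\Phi_w$ are unchanged, and
  now $\alpha_1\in\Phi_w$.

  By (\ref{carter}) there is a reduced factorization $w=s_1v$, and
  $w\leq c$ gives $v\leq s_2\cdots s_n$. So $V_v$ lies in the hyperplane
  $H$ spanned by $\alpha_2,\dots,\alpha_n$. Since
  $V_w=\RR\alpha_1\oplus V_v$, we get $\Phi_v=\Phi_w\cap H$. By
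  induction $v=t_{\beta_2}\cdots t_{\beta_k}$, where
  $\beta_2,\dots,\beta_k$ are the simple roots of $\Phi_v$.

  Simple roots are those spanning the extreme rays of the convex cone
  generated by the positive roots. All positive roots lie weakly on one
  side of $H$, so this cone for $\Phi_v$ is a face of the cone for
  $\Phi_w$. Hence $\beta_2,\dots,\beta_k$ are simple in $\Phi_w$. So is
  $\beta_1=\alpha_1$, being simple in $\Phi$. As $\Phi_w$ has rank $k$,
  there are no others.
\end{proof}

For $w\in\LW$, write $v\lhd w$ if there is a reduced factorization
$w=t_\beta v$ in which the roots $\beta$ and $v^{-1}\beta$ have the same
sign. The condition is the same for $\beta$ and $-\beta$. This is the
cover relation of the order $\sqsubset$ of \cite{JV,BJV}. In the
notation of Lemma \ref{standard}, it has the following description.
\begin{equation}
  \label{erase}
  \begin{minipage}{0.8\textwidth}
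    There are exactly $k$ elements $v\lhd w$. They are obtained by
    erasing one factor from $t_{\beta_1}\cdots t_{\beta_k}$.
  \end{minipage}
\end{equation}
Indeed $v^{-1}\beta=-w^{-1}\beta$, so we are looking for the positive
roots $\beta$ of $\Phi_w$ with $w^{-1}\beta<0$. As
$t_{\beta_1}\cdots t_{\beta_k}$ is a shortest word in the simple
reflections of $\Phi_w$, these are the $k$ distinct roots
$t_{\beta_1}\cdots t_{\beta_{j-1}}\beta_j$ \cite[\S 1.7]{Humphreys}.
Left multiplication by the reflection in the $j$-th of them erases the
$j$-th factor.

\subsection{Third step: the Leibniz rule}

Define an operator $D$ on functions by
\[
  (Dp)(w)=\sum_{v\lhd w}p(v).
\]

\begin{lemma}
  \label{leibniz}
  For all $p$ and $q$, one has $(Dp)\,q+p\,(Dq)=D(pq)+Epq$.
\end{lemma}
\begin{proof}
  Fix $w\in\LW$. Consider the reduced factorizations $w=t_\beta ab$ with
  $\beta>0$, and put $\beta'=a^{-1}\beta$ and $\beta''=b^{-1}\beta'$.
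  Rewriting them as $w=a\,t_{\beta'}b$ gives, once each, all the reduced
  factorizations with a reflection as middle factor. So each of the
  four terms, evaluated at $w$, is the sum of $p(a)q(b)$ over some of
  the triples $(\beta,a,b)$:
  \[
    \begin{array}{lll}
      (Dp)\,q: & a\lhd t_\beta a, &
        \text{that is, $\beta$ and $\beta'$ have the same sign;}\\
      p\,(Dq): & b\lhd t_{\beta'}b, &
        \text{that is, $\beta'$ and $\beta''$ have the same sign;}\\
      D(pq): & ab\lhd w, &
        \text{that is, $\beta$ and $\beta''$ have the same sign;}\\
      Epq: & \text{all triples.}
    \end{array}
  \]
  If the signs of $(\beta,\beta',\beta'')$ are $(+,+,+)$, the triple is
  counted twice on each side. If they are $(+,+,-)$ or $(+,-,-)$, it is
  counted once on each side.

  It remains to exclude $(+,-,+)$. If $\beta''>0$, then $ab\lhd w$. By
  (\ref{erase}), $V_{ab}$ is spanned by all the simple roots of $\Phi_w$
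  except one, say $\beta_j$. Since $V_w=\RR\beta\oplus V_{ab}$, the
  coefficient of $\beta_j$ in $\beta$ is nonzero, hence positive. But
  $\beta-\beta'=(a-1)\beta'$ lies in $V_a\subseteq V_{ab}$. So $\beta'$
  is a root of $\Phi_w$ with the same coefficient of $\beta_j$, and
  $\beta'>0$.
\end{proof}

The exclusion of $(+,-,+)$ is a form of the relation between the
Kreweras complement and the Bruhat order in \cite[\S 3.3]{BJV}, which is
proved there by a similar argument on supports.

\subsection{Fourth step: the recurrence}

\begin{proof}[Proof of Theorem \ref{main}]
  Since $E$ is central, Lemma \ref{leibniz} says that $p\mapsto Dp-Ep$
  is a derivation of the convolution algebra. Hence so is
  \[
    \nabla p=\partial_yp-Dp+Ep.
  \]
  Let $r$ be $y$, $y-x$ or $y+1$. As there are $\rk(w)$ elements
  $v\lhd w$, one has $DZ_r=\partial_yZ_r$. Therefore $\nabla Z_r=EZ_r$,
  and so $\nabla Z_r^{-1}=-EZ_r^{-1}$. Applying $\nabla$ to the product
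  (\ref{defG}) gives $\nabla G=EG-EG+EG$, that is,
  \begin{equation}
    \label{Gy}
    \partial_yG=DG.
  \end{equation}
  Next, $Z_{y-x}^{-1}\equiv Z_0+(x-y)E$ modulo $(x-y)^2$, and the other
  two factors of $G$ do not involve $x$. Hence
  \begin{equation}
    \label{Gx}
    \partial_xG=EG\quad\text{on the line $x=y$}.
  \end{equation}

  We prove $F_\Phi=G(c)$ by induction on $n$, both sides being $1$ for
  $n=0$. Since $G(w)$ depends only on the poset $[1,w]$, the induction
  hypothesis gives $G(w)=F_{\Phi_{(i)}}$ for every $w\in\LW$ conjugate
  to $c_{(i)}$. By (\ref{erase}), (\ref{carter}) and Lemma \ref{links},
  \[
    (DG)(c)=\sum_{i\in I}G(c_{(i)})=\sum_{i\in I}F_{\Phi_{(i)}},
    \qquad
    (EG)(c)=\sum_{\beta>0}G(t_\beta c)=\sum_{\beta>0}F_{\Phi_{(i(\beta))}}.
  \]
  So (\ref{Gy}) and (\ref{Gx}) say that $G(c)$ satisfies (\ref{Ry}) and
  (\ref{Rx}). Its value at $x=y=0$ is $Z_1(c)=1$. Proposition
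  \ref{recurrence} gives $G(c)=F_\Phi$.
\end{proof}

Two inputs of the proof in \cite{Ath} are now consequences. They are
the cases $x=0$ and $y=0$ of (\ref{FM}).

\begin{coro}
  The $h$-polynomial $(1-y)^nF_\Phi(\frac{y}{1-y},\frac{y}{1-y})$ equals
  $\sum_{a\in\LW}y^{\rk(a)}$, and
  $F_\Phi(x,0)=\sum_{b\in\LW}\mu(1,b)(-x)^{\rk(b)}$.
\end{coro}

One also recovers \cite[Proposition 5]{Chapoton}, as foreseen in
\cite[\S 3.3]{Chapoton}.

\begin{coro}
  The $F$-triangle satisfies $F_\Phi(x,y)=(-1)^nF_\Phi(-1-x,-1-y)$.
\end{coro}
\begin{proof}
  The substitution negates the three subscripts in (\ref{defG}) and
  exchanges the outer two. The factors commute, and $G(c)$ is
  homogeneous of degree $n$ in the subscripts by (\ref{expandG}).
\end{proof}

Integrality of the root system has played no role. Proposition
\ref{rules} and Carter's lemma hold for all finite real reflection
groups (see \cite[\S 2.2]{Ath} and \cite{BW1}), so the proof covers
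these too.

\section{Computation for type $A$}

Proposition \ref{recurrence} also gives a quick proof of the formula of
\cite[\S 4]{Chapoton}.

\begin{prop}
  \label{typeA}
  For $n\geq0$,
  \begin{equation}
    \label{FA}
    F_{A_n}=\sum_{k,\ell\geq0}\frac{\ell+1}{k+\ell+1}
    \binom{n}{k+\ell}\binom{n+k}{n}x^ky^\ell.
  \end{equation}
\end{prop}

Let $\varphi(u)=(1+u)/(1-xu)$ and $R=y\,\varphi(1/y)=y(y+1)/(y-x)$. For
$N\geq0$, let $Q_N$ be the polynomial part of $R^N$, regarded as a
rational function of $y$. Then $Q_0=1$, and for $N\geq1$ expansion in
powers of $1/y$ gives
\begin{equation}
  \label{defQ}
  Q_N=\sum_{\ell\geq0}y^\ell\,[u^{N-\ell}]\varphi(u)^N
  =\sum_{k,\ell\geq0}\binom{N}{k+\ell}\binom{N+k-1}{k}x^ky^\ell.
\end{equation}
So the right-hand side of (\ref{FA}) is
$a_n=\frac{1}{n+1}\partial_yQ_{n+1}$. Its constant term is $1$.

In type $A_n$ one has $\Phi_{(i)}=A_{i-1}\times A_{n-i}$, and $c_{(i)}$
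is a permutation with two cycles, of lengths $i$ and $n+1-i$. Label the
$n+1$ letters by $\ZZ/(n+1)$ so that $c$ is $j\mapsto j+1$. If $t$ is
the transposition $(j,j+i)$ with $1\leq i\leq n$, then $tc$ has cycles
of lengths $i$ and $n+1-i$. There are $n+1$ values of $j$ for each $i$,
and each transposition is listed twice. The right-hand side of
(\ref{Rx}) is therefore $\frac{n+1}{2}$ times that of (\ref{Ry}).

By induction on $n$, Proposition \ref{typeA} thus reduces to
\[
  \partial_ya_n=\sum_{i=1}^na_{i-1}a_{n-i},
  \qquad
  \partial_xa_n=\frac{n+1}{2}\,\partial_ya_n\ \text{ on the line $x=y$}.
\]
These are the first assertions of the two lemmas below, the second
lemma being used with $N=n+1$. Their other assertions will serve in
type $B$.

\begin{lemma}
  \label{convol}
  For $n\geq1$, one has $\partial_ya_n=\sum_{i=1}^na_{i-1}a_{n-i}$ and
  $\partial_yQ_n=\sum_{i=1}^na_{i-1}Q_{n-i}$.
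\end{lemma}
\begin{proof}
  Let $P$ be the power series in $z$ defined by $P=z\varphi(P)$. Two
  standard forms of Lagrange inversion \cite[\S 2.1]{Gessel} read
  \[
    [z^N]\,P^\ell=\frac{\ell}{N}\,[u^{N-\ell}]\varphi^N\quad(N\geq1),
    \qquad
    [z^N]\,zP'P^{\ell-1}=[u^{N-\ell}]\varphi^N\quad(N\geq0).
  \]
  By (\ref{defQ}) they give
  \[
    \mathcal{A}:=\sum_{n\geq0}a_nz^{n+1}=\frac{P}{1-yP},
    \qquad
    \mathcal{B}:=\sum_{n\geq0}Q_nz^n=\frac{zP'/P}{1-yP}.
  \]
  As $P$ does not involve $y$, we get
  $\partial_y\mathcal{A}=\mathcal{A}^2$ and
  $\partial_y\mathcal{B}=\mathcal{A}\mathcal{B}$.
\end{proof}

\begin{lemma}
  \label{diagonal}
  On the line $x=y$, one has
  $\partial_x\partial_yQ_N=\frac{N}{2}\,\partial_y^2Q_N$ and
  $\partial_xQ_N=N\,\partial_yQ_N$.
\end{lemma}
\begin{proof}
  Write $R^N$ as a finite sum $\sum_{j\in\ZZ}r_j(x)(y-x)^j$. Taking the
  polynomial part in $y$ commutes with $\partial_x$, and
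  $\partial_xR^N=NR^N/(y-x)$. Hence
  \[
    Q_N=\sum_{j\geq0}r_j\,(y-x)^j,
    \qquad
    \partial_xQ_N=N\sum_{j\geq0}r_{j+1}\,(y-x)^j.
  \]
  On the line $x=y$, both sides of the first identity equal $Nr_2$, and
  both sides of the second equal $Nr_1$.
\end{proof}

\section{Computation for type $B$}

The formula of \cite[\S 5]{Chapoton} says that the $F$-triangle of
$B_n$ is $Q_n$ itself.

\begin{prop}
  For $n\geq1$,
  \[
    F_{B_n}=\sum_{k,\ell\geq0}\binom{n}{k+\ell}\binom{n+k-1}{n-1}x^ky^\ell.
  \]
\end{prop}
\begin{proof}
  Here $\Phi_{(i)}=A_{i-1}\times B_{n-i}$, with $B_0$ empty and
  $B_1=A_1$. The group $W$ permutes the $2n$ signed coordinate vectors.
  The cycles of $c_{(i)}$ which are not stable under negation are two
  cycles of length $i$, so the conjugacy class of $c_{(i)}$ determines
  $i$.

  Label these vectors by $\ZZ/2n$ so that $c$ is $j\mapsto j+1$ and
  negation is $j\mapsto j+n$. For $1\leq i,j\leq n$, there is one
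  reflection $t$ exchanging $j$ and $j+i$, and this lists each of the
  $n^2$ reflections once. The element $tc$ has the cycle
  $(j,j+1,\dots,j+i-1)$, which is not stable under negation. So each
  $i$ occurs $n$ times among the $i(\beta)$, and the right-hand side of
  (\ref{Rx}) is $n$ times that of (\ref{Ry}).

  Assume $F_{B_m}=Q_m$ for $m<n$, which holds for $m=0$. Then $Q_n$
  satisfies (\ref{Ry}) by Proposition \ref{typeA} and Lemma
  \ref{convol}, hence (\ref{Rx}) by Lemma \ref{diagonal}. Its constant
  term is $1$, so $Q_n=F_{B_n}$ by Proposition \ref{recurrence}.
\end{proof}

\end{document}
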